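\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ale}{\lesssim}
\newcommand{\C}{\tilde C}
\newcommand{\Z}{\tilde Z}
\newcommand{\X}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Radical Theorem for Simple Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every locally soluble normal subgroup of a group definable in a simple theory is soluble. In particular, the soluble radical of such a group is soluble and definable. This settles the problem of the solubility of the radical of a stable group.
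\end{abstract}
\maketitle

\section{Introduction}
The \emph{soluble radical} $R(G)$ of a group $G$ is the union of its soluble normal subgroups. It is always locally soluble. It is soluble exactly when the derived lengths of these subgroups are bounded, and it is then definable \cite{OH}. It is an old question which model-theoretic hypotheses provide such a bound. Where a rank is available, solubility of the radical was proved by Baudisch \cite{Ba} for superstable groups and by Milliet \cite{Mi13} for supersimple groups. For pseudofinite groups it is due to Macpherson and Tent \cite{MT07} in the stable case, to Khukhro \cite{Kh} under the chain condition on centralizers, and to Hempel and Karhum\"aki \cite{HK} under the chain condition on centralizers up to finite index. For stable groups in general the problem has remained open; see \cite[Sections 1 and 4.1]{HK} for its history. A related question is whether a locally soluble stable group is soluble. This holds for periodic groups by a theorem of Bryant and Hartley \cite{BH}; the non-periodic case is raised in \cite{De}. By contrast, the Fitting subgroup is known to be nilpotent in groups with the chain condition on centralizers \cite{DW} and, by Palac\'in and Wagner \cite{PW}, in groups type-definable in a simple theory (see also \cite{He}).

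We answer both questions, for stable and more generally for simple theories. If $G$ is definable in a simple theory, then every locally soluble normal subgroup of $G$ is soluble, and $R(G)$ is soluble and definable (Theorem \ref{radical}). The bound on the derived length is uniform in definable families (Corollary \ref{uniform}). These results follow from a single statement: a normal subgroup of $G$ with soluble subgroups of arbitrarily large derived length has a non-trivial perfect subgroup which is the normal closure of two elements (Theorem \ref{main}).

Chain conditions on centralizers do not suffice for this (Remark \ref{sharp}), and the proof takes another route. A counterexample has an infinite chain of soluble normal subgroups, whose definitions may become more and more complicated. We recover enough of this chain by a single formula to contradict simplicity. In Section \ref{seccrit} we pass to a minimal counterexample $P$, which we call \emph{critical}. In Section \ref{seccomm} we show that if $g,h\in P$ lie together in no proper relatively definable subgroup, then for every soluble normal subgroup $N$, whatever its derived length, each element of $[N,P]$ is a product of twelve conjugates of $g^{\pm1}$ and $h^{\pm1}$. Section \ref{seclaw} shows that $P$ satisfies no law, which provides many such pairs. In Section \ref{secmain} we arrange them in an infinite sequence, each pair being a bounded product of conjugates of commutators of any earlier one. Simplicity then produces a cycle, and a cycle gives a perfect subgroup.

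We use the results of Milliet \cite{Mi17} and of Palac\'in and Wagner \cite{PW} on definable envelopes and almost centralizers. Solving a commutator equation one abelian layer at a time, with a fixed number of variables, is the method of Segal \cite{Se} and of Nikolov and Segal \cite{NS} for finite groups. As in their work, the difficult layers are nilpotent of class two. Counting is not available here, and we use instead a Frattini argument and the ring of adjoints of a bilinear map, in the spirit of Myasnikov \cite{My}. The argument on laws combines Fox derivatives with Artin's proof of the independence of characters; the device of separating the initial segments of a word also appears in Ab\'ert \cite{Ab}.

We fix some conventions. Until Section \ref{secmain} we work in a sufficiently saturated model of a simple theory $T$, and \emph{small} means smaller than its degree of saturation. Definitions may use parameters and imaginary sorts. A group $P$ is \emph{$\wedge$-definable} if it is the intersection of a small downward directed family $(G_i)$ of definable subgroups of a definable group $G$. By compactness, a relatively definable subgroup $K$ of $P$ is of the form $\hat K\cap P$ for a definable subgroup $\hat K$ of some $G_i$. If $K$ is normal in $P$ we can take $\hat K$ normal in $G_i$, so $P/K$ is again $\wedge$-definable. To \emph{shrink} $G$ is to replace it by some $G_i$, and the groups $\hat K$ by $\hat K\cap G_i$. A formula which holds for all tuples from given relatively definable subgroups will, after shrinking, hold for all tuples from the corresponding definable groups.

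We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[A,{}_kB]=[A,B,\dots,B]$, with $k$ copies of $B$. Modules are right modules. The words $\delta_n$ in $2^n$ variables are given by $\delta_0(x)=x$ and $\delta_{n+1}(\bar x,\bar y)=[\delta_n(\bar x),\delta_n(\bar y)]$.

\section{Almost containment}
\begin{definition}
For subgroups $H,K$ of a group $G$ we write $H\ale K$, and say that $H$ is \emph{almost contained} in $K$, if $|H:H\cap K|$ is finite. The \emph{almost centralizer} of $H$ in $K$ is the subgroup $\C_K(H)=\{g\in K:H\ale C_G(g)\}$, and $\Z(H)=\C_H(H)$.
\end{definition}

We need two basic properties of simple theories.

\begin{fact}[{Shelah \cite[Section 2]{Sh}}]\label{sop}
A simple theory does not have $\mathrm{SOP}_3$: if $\varphi(a_i,a_j)$ holds for all $i<j<\omega$, then $\varphi(x,y)\wedge\varphi(y,z)\wedge\varphi(z,x)$ is consistent. In particular it does not have the strict order property, so the chains in a uniformly definable family of sets have bounded finite length.
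\end{fact}

\begin{fact}[{\cite[Theorem 4.2.12]{Wa}}]\label{icc}
For every uniformly definable family of subgroups of a definable group there are $n,d<\omega$ such that a chain $H_1>H_1\cap H_2>\cdots$ with all $H_j$ in the family and all indices at least $d$ has length less than $n$.
\end{fact}

\begin{lemma}\label{omega}
Let $(H_v)$ be a definable family of subgroups of a definable group $G$. For an arbitrary subgroup $Y\le G$ put $\Omega(Y)=\{v:Y\ale H_v\}$.
\begin{enumerate}
\item $\Omega(Y)$ is definable, and $\Omega(Y)=\Omega(Y^*)$ for some finite intersection $Y^*$ of groups $H_v$ with $Y\ale Y^*$.
\item The chains of intersections of sets $\Omega(Y)$ have bounded finite length.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a chain $G>H_{v_1}>H_{v_1}\cap H_{v_2}>\cdots$ of maximal length with all $v_j\in\Omega(Y)$ and all indices at least $d$, and let $Y^*$ be its last term. Then $Y\ale Y^*$, and both $\Omega(Y)$ and $\Omega(Y^*)$ are defined by $|Y^*:Y^*\cap H_v|<d$.

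(2) Let $\Omega_0\supsetneq\cdots\supsetneq\Omega_k$ be such a chain. For $i<k$ choose $v_i\in\Omega_i\setminus\Omega_{i+1}$, and $Y_i$ with $\Omega_{i+1}\subseteq\Omega(Y_i)$ and $v_i\notin\Omega(Y_i)$. Then $Y_i$ is almost contained in $\bigcap_{j>i}H_{v_j}$ but not in $\bigcap_{j\ge i}H_{v_j}$. So the second group has infinite index in the first, and Fact \ref{icc} bounds $k$.
\end{proof}

In particular $\C_G(Y)$ is definable for every subgroup $Y$ (compare \cite{He}), and for fixed $K$ the chains of groups $\C_K(Y)$ have bounded length.

\begin{lemma}[Symmetry]\label{sym}
Let $K$ be a type-definable and $Y$ an arbitrary subgroup of a definable group $G$. Then $Y\ale\C_G(K)$ if and only if $K\ale\C_G(Y)$.
\end{lemma}
\begin{proof}
For type-definable $Y$ this is \cite[Proposition 2.7]{PW}. In general, if $Y\ale\C_G(K)$, then $K\ale\C_G(\C_G(K))\le\C_G(Y)$. If $K\ale\C_G(Y)=\C_G(Y^*)$, with $Y^*$ given by Lemma \ref{omega} for the family of centralizers, then $Y\ale Y^*\ale\C_G(K)$.
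\end{proof}

\begin{lemma}\label{core}
Let $K$ be a relatively definable subgroup of a $\wedge$-definable group $P$. There is a relatively definable normal subgroup $K^\circ$ of $P$ which contains a finite intersection of $P$-conjugates of $K$ and is almost contained in $K$.
\end{lemma}
\begin{proof}
By Fact \ref{icc} there is a finite intersection $K_0$ of conjugates of $K$ with $|K_0:K_0\cap K^x|<d$ for all $x\in P$. The conjugates of $K_0$ are uniformly commensurable. By Schlichting's theorem \cite[Theorem 4.2.4]{Wa}, some finite extension of a finite intersection of them is normal.
\end{proof}

The last fact collects Lemma 3.2, Lemma 3.3 and Corollary 3.7 of \cite{PW}. For definable groups the first part goes back to Milliet \cite{Mi17}.

\begin{fact}\label{pw}
Let $G$ be a type-definable group.
\begin{enumerate}
\item A soluble subgroup $H$ lies in a relatively definable subgroup $S$ which has a finite series of relatively definable $N_G(H)$-invariant subgroups with abelian factors. If $H$ is abelian, it is almost contained in a relatively definable $N_G(H)$-invariant subgroup with finite derived group.
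\item $G$ has a characteristic relatively definable subgroup $G^*$ of finite index such that $[\Z(G),G^*]$ is finite.
\item Every locally nilpotent subgroup of $G$ is soluble.
\end{enumerate}
\end{fact}
We call $S$ an \emph{envelope} of $H$ in $G$. It is normalized by $N_G(H)$.

\section{Critical groups}\label{seccrit}
\begin{definition}\label{defcrit}
A $\wedge$-definable group $P$ is \emph{critical} if
\begin{enumerate}
\item[(a)] $R(P)$ is not soluble;
\item[(b)] every proper relatively definable normal subgroup of $P$ is soluble;
\item[(c)] if $P=KN$, where $K$ is a relatively definable subgroup and $N$ is a soluble normal subgroup, then $K=P$.
\end{enumerate}
A subgroup of $P$ is \emph{dense} if it lies in no proper relatively definable subgroup.
\end{definition}

\begin{lemma}\label{basic}
Let $P$ be critical.
\begin{enumerate}
\item If $M$ is a proper relatively definable normal subgroup, $P/M$ is critical.
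\item $P$ has no proper relatively definable subgroup of finite index. Hence finite normal subgroups are central, and $Z(P)=\Z(P)$ is relatively definable.
\item Every insoluble normal subgroup, and in particular $P'$, is dense.
\item $P/Z(P)$ is centreless. If $M$ is a relatively definable normal subgroup and $[A,P,P]\le M$ for some $A\le P$, then $[A,P]\le M$.
\item If $A$ is an abelian normal subgroup, then $[A,P]$ lies in a relatively definable normal subgroup with finite derived group.
\item If $N$ is a soluble normal subgroup and $HN$ is dense, then $H$ is dense.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is immediate, since $M$ is soluble.

(2) The normal core of such a subgroup would be soluble by (b), and of finite index, contrary to (a).

(3) If a relatively definable subgroup $K$ contains an insoluble normal subgroup, then so does $K^\circ$. Hence $K^\circ=P$, so $K$ has finite index and $K=P$.

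(4) The second centre is centralized by $P'$, hence by $P$. For the last assertion apply this to $P/M$.

(5) By Fact \ref{pw}(1), $A\ale A_1$ for a relatively definable normal subgroup $A_1$ with finite derived group. The finite normal subgroup $AA_1/A_1$ of $P/A_1$ is central.

(6) Passing to an envelope, we may assume that $N$ is relatively definable. Let $K\ge H$ be relatively definable. After shrinking, $KN$ is the intersection of the definable groups $(\hat K\cap G_i)(\hat N\cap G_i)$. Each contains $HN$, hence $P$. So $K=P$ by (c).
\end{proof}

\begin{lemma}\label{irred}
Let $F$ be a relatively definable subgroup of a critical group $P$. Suppose that none of the subgroups $Y_1,\dots,Y_k$ of $P$ is almost contained in all conjugates of $F$. Then some conjugate of $F$ almost contains none of them.
\end{lemma}
\begin{proof}
For $Y\le P$ put $\Omega(Y)=\{x\in P:Y\ale F^x\}$. By Lemma \ref{omega} the finite intersections of these sets are relatively definable and satisfy the descending chain condition. So their finite unions are the closed sets of a Noetherian topology on $P$. Right translations are homeomorphisms, as $\Omega(Y)g=\Omega(Y^g)$. Let $\Omega$ be one of the finitely many irreducible components, and $y$ a point of $\Omega$ lying in no other. The stabilizer of $\Omega$ is $\{x\in P:yx\in\Omega\}$. It is relatively definable and of finite index, so it equals $P$. Thus $P$ is irreducible, and is not the union of the proper closed sets $\Omega(Y_j)$.
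\end{proof}

The next proposition shows how critical groups arise. Let $G$ be definable, and let $L$ be a normal subgroup of $G$ such that the ambient model remains sufficiently saturated when we add a predicate for $L$. The expansion need not be simple, and \emph{definable} keeps referring to the original language. Call a subgroup $H\le G$ \emph{large} if $H\cap L$ has soluble subgroups of arbitrarily large derived length. Note that $H\cap L$ has a subgroup of derived length $n+1$ if and only if it contains a tuple $\bar x$ realizing the partial type
\begin{equation}\label{type}
\delta_n(\bar x)\ne1\quad\text{and}\quad\langle\bar x\rangle^{(n+1)}=1.
\end{equation}
Hence a small directed intersection of large $\wedge$-definable subgroups is large.

\begin{proposition}\label{exist}
Every large $\wedge$-definable subgroup of $G$ contains a critical group $P$ such that $R(P)\cap L$ is insoluble and every large subgroup of $P$ is dense.
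\end{proposition}
\begin{proof}
Starting from the given group, pass repeatedly to a large relatively definable subgroup of infinite index, taking intersections at limit stages. This stops before stage $|T|^+$, since otherwise infinitely many steps would use the same formula, contrary to Fact \ref{icc}. We obtain a large group $P_0=\bigcap_iG_i$ all of whose large relatively definable subgroups have finite index.

For a formula $\varphi$ and $n<\omega$, let $G_{i,\varphi,n}$ be the intersection of $G_i$ and all its subgroups of index at most $n$ defined by an instance of $\varphi$. This group is definable, and it contains $S^{(n!)}$ for every soluble $S\le G_i$. So finite intersections of these groups are large, and so is the intersection $P$ of all of them. Suppose $K$ is a definable subgroup with $K\cap P$ large. Then $P_0\ale K$, so $G_i\ale K$ for some $i$ by compactness, and $P\le K$. Thus every large subgroup of $P$ is dense. It remains to check Definition \ref{defcrit}. Put $R_0=R(P)\cap L$.

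(a) There are tuples $\bar x_n$ in $P\cap L$, for $n<\omega$, such that $\delta_n(\bar x_n)\ne1$ and the normal closure $\Gamma_n$ of $\bar x_n$ in $\Gamma=\langle\bar x_k:k<\omega\rangle$ has derived length at most $n+1$. Indeed, these conditions form a partial type, and those involving only $\bar x_0,\dots,\bar x_m$ are met by suitable $\bar x_n$ in $S^{(m-n)}$, where $S\le P\cap L$ has derived length $m+1$. The group $\Gamma$ is large, hence dense. An envelope of $\Gamma_n$ in $G$ has a definable normalizer containing $\Gamma$, so it is normalized by $P$. Therefore $\Gamma\le R_0$, and $R_0$ is insoluble and dense.

(b) A proper relatively definable normal subgroup $M$ is not large, so the locally soluble group $M\cap R_0$ is soluble. Let $S$ be an envelope of it in $P$. Then $[M,R_0]\le S$, whence $[M,P]\le S$ by density, and $M$ is soluble.

(c) Let $P=KN$, with $N$ of derived length $k$. If $S\le P\cap L$ is soluble of derived length $m$, then $S_1=K\cap SN$ is soluble and $S_1N=SN$, so $S_1$ has derived length at least $m-k$. As $S_1\le LN$, we have $S_1^{(k)}\le K\cap L$. Hence $K$ is large, and $K=P$.
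\end{proof}

\section{Commutators in critical groups}\label{seccomm}
Our first aim is Proposition \ref{central}, which reduces questions on soluble normal subgroups of a critical group to the case of a finite derived group. Two lemmas prepare the step through groups of class two.

\begin{lemma}\label{frattini}
Let $W$ be an abelian normal subgroup of a critical group $P$, and let $b\in P$ be an element whose conjugates commute modulo $W$. If $w\mapsto[w,b]$ is a bijection of $W$, then $W=1$.
\end{lemma}
\begin{proof}
Put $B=\langle b^P\rangle W$, and let $c$ be a conjugate of $b$. Then $C_W(c)=1$ and $c^B=c^W=cW$. So $C_B(c)$ is a complement to $W$ in $B$, and is abelian. It follows that $C_B(c)=C_B(b)$ if and only if $c$ commutes with $b$. Hence
$$K=N_P(C_B(b))=\{x\in P:[b^x,b]=1\}$$
is relatively definable. For every $x\in P$ the set $b^{xW}=b^xW$ meets $C_B(b)$, so $P=KW$. By Definition \ref{defcrit}(c), $C_B(b)$ is normal in $P$. Thus $[W,b]\le W\cap C_B(b)=1$.
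\end{proof}

\begin{lemma}\label{ring}
Let a group $P$ act on a definable abelian group $U$, leaving invariant a definable alternating bilinear map $\beta$ from $U\times U$ to an abelian group. Suppose there are $u_1,\dots,u_k\in U$ such that only $0$ is orthogonal to all $u_j$. Then there are a ring $\Lambda$ of uniformly definable endomorphisms of $U$ and $0<n<\omega$ such that:
\begin{enumerate}
\item $\Lambda$ contains the image of $\ZZ P$ and preserves every definable $P$-invariant subgroup of $U$.
\item For each $r\in\Lambda$ there is an idempotent $e(r)\in\Lambda$ which acts on every $\Lambda$-module $V$ as the projection onto $Vr^n$ along the kernel of $r^n$. In particular $r$ is bijective on $Ve(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An \emph{adjoint} of an endomorphism $r$ is an endomorphism $r^*$ with $\beta(ur,v)=\beta(u,vr^*)$ for all $u,v$. Then $r$ is an adjoint of $r^*$. Moreover $ur$ is the unique $v$ with $\beta(v,u_j)=\beta(u,u_jr^*)$ for all $j$, so the endomorphisms having an adjoint are uniformly definable. By Fact \ref{sop} there is $n>0$ such that $U=\ker r^n\oplus Ur^n$ for all of them. Let $\Lambda$ consist of those which preserve every definable $P$-invariant subgroup. This ring satisfies (1), as $g^{-1}$ is an adjoint of $g\in P$.

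For $r\in\Lambda$ let $s$ be zero on $\ker r^n$ and inverse to $r$ on $Ur^n$. Define $s^*$ from $r^*$ in the same way. Since $\ker r^n\perp U(r^*)^n$ and $Ur^n\perp\ker(r^*)^n$, the map $s^*$ is an adjoint of $s$. Let $V\le U$ be definable and $P$-invariant. By Fact \ref{sop} we have $Vr^m=Vr^{m+1}$ for some $m\ge n$, so $s$ preserves $Vr^m$. As $s=r^ms^{m+1}$, it preserves $V$. Thus $s\in\Lambda$. The idempotent $e(r)=rs=sr$ satisfies $e(r)=r^ns^n$ and $r^n=r^ne(r)$, which gives (2).
\end{proof}

\begin{proposition}\label{central}
Let $N$ be a relatively definable soluble normal subgroup of a critical group $P$. Let $\X$ be a set of relatively definable normal subgroups of $P$ contained in $N$, with $1\in\X$. Assume:
\begin{itemize}
\item[$(*)$] If $M\in\X$ and $A$ is a relatively definable normal subgroup of $P$ with $M\le A\le N$ and $(A/M)'$ finite, then some member of $\X$ contains $M[A,P]$.
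\end{itemize}
Then some member of $\X$ contains $[N,P]$.
\end{proposition}
\begin{proof}
Say that a normal subgroup $A\le N$ of $P$ \emph{can be centralized over} $M\in\X$ if some member of $\X$ contains $M[A,P]$. By Lemma \ref{basic}(4), if $[A,P]\le A_1$ and $A_1$ can be centralized over $M$, then so can $A$. Therefore $(*)$ and Lemma \ref{basic}(5), applied in $P/M$, give:
\begin{itemize}
\item[$(**)$] If $A'\le M$, then $A$ can be centralized over $M$.
\end{itemize}
We show by induction on the derived length that every normal subgroup $A\le N$ of $P$ can be centralized over every $M\in\X$. By induction we may enlarge $M$ so that $[A',P]\le M$. Dividing by $M$, and keeping only the members of $\X$ which contain it, we may assume $M=1$. Since $P/Z(P)$ has no non-trivial finite normal subgroup, Lemma \ref{basic}(5) applied in this quotient allows us to assume that $A$ is relatively definable, still with $A'\le Z(P)$.

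After shrinking, $A=\hat A\cap P$ with $\hat A$ definable and normal in $G$, and $\hat A'\le Z(G)$. We may replace $\hat A$ by a characteristic definable subgroup of finite index, since such a subgroup contains $[A,P]$ by Lemma \ref{basic}(2). So by Fact \ref{pw}(2) we may assume that $F=[\Z(\hat A),\hat A]$ is finite. Put $U=\hat A/\Z(\hat A)$; this group stays fixed from now on. Commutation induces a non-degenerate $P$-invariant alternating map $U\times U\to Z(G)/F$. By Fact \ref{icc} there is a finite tuple $\bar a$ in $\hat A$ with $\hat A\le\C_G(C_{\hat A}(\bar a))$, and then $C_{\hat A}(\bar a)\ale\Z(\hat A)$ by symmetry. So only finitely many elements of $U$ are orthogonal to the image of $\bar a$, and after enlarging $\bar a$ only $0$ is. Let $\Lambda$ and $n$ be given by Lemma \ref{ring}.

The group $A_0=A\cap\Z(\hat A)$ has finite derived group. By $(*)$ some members of $\X$ contain $[A_0,P]$, and we only consider these. For such $M$ put
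$$A_M=\{a\in A:[a,P]\le M\}\quad\text{and}\quad U_M=A/A_M.$$
The group $A_M$ contains $A_0$ and is relatively definable by Lemma \ref{basic}(2). The images of $A$ and $A_M$ in $U$ are intersections of definable $P$-invariant subgroups. So $U_M$ is a $\Lambda$-module, and $U_{M_1}$ is a quotient of $U_M$ when $M\le M_1$. By Fact \ref{sop} we can choose $M_0\in\X$ and an idempotent $t\in\Lambda$ acting as the identity on $U_{M_0}$, such that $Ut$ is minimal among all such choices. We will show that $U_{M_0}=0$.

\smallskip\noindent
\textbf{Claim 1.} \emph{If $M_0\le M\in\X$ and $r\in\Lambda$ is nilpotent on $U_M$, then $r^n$ is zero on $U_{M_0}$.}
\smallskip

The element $y=t(1-e(r))t$ is the identity on $U_M$, hence so is $e(y)$. Now $Ue(y)=Uy^n\le Ut$, and equality holds by minimality. Thus $t\,e(y)=t$, and $e(y)$ is the identity on $U_{M_0}$. So $y$ is bijective on $U_{M_0}$, where it acts as $1-e(r)$. Hence $e(r)$ is zero on $U_{M_0}$, as claimed.

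\smallskip\noindent
\textbf{Claim 2.} \emph{Let $M_0\le M\in\X$, and let $B$ be a relatively definable normal subgroup of $P$ which acts commutatively on $U_M$. Then $B$ acts trivially on $U_{M_1}$ for some $M_1\in\X$ containing $M$.}
\smallskip

By compactness there are a group $G_j$ and definable normal subgroups $\hat M$ and $\hat Z$ of $G_j$, with $\hat M\cap P=M$ and $\hat Z\cap P=A_M$, such that
$$\Z(\hat A)\cap G_j\le\hat Z\le\hat A\cap G_j,\qquad[\hat Z,G_j]\le\hat M,$$
and $B$ acts commutatively on $V=(\hat A\cap G_j)/\hat Z$. Then $V$ is a definable $P$-invariant section of $U$, hence a $\Lambda$-module, and $U_M$ is a submodule of $V$.

Fix $b\in B$ and put $e=e(b-1)$. The idempotents $e(b^x-1)$, for $x\in P$, commute on $V$. The Boolean algebra they generate there consists of uniformly definable maps, so its chains are bounded and it is finite. Thus $Ve$ has finitely many $P$-conjugates, and is $P$-invariant by Lemma \ref{basic}(2). Let $\hat E$ be the preimage of $Ve$ in $\hat A\cap G_j$, and $E=\hat E\cap P$. Then $E$ is normal in $P$, and $E/A_M=U_Me$.

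We show that $E'\le M$. This is clear if $Ve=0$. Otherwise
$$C=C_P(Ve)\quad\text{and}\quad K=\{w\in C:[\hat E,w]\le\hat M\}$$
are relatively definable normal subgroups of $P$, which are proper as $b\notin C$. Each $w\in C$ gives a homomorphism $f_w:Ve\to\hat Z\hat M/\hat M$, $v\mapsto[v,w]$, and $w\mapsto f_w$ is a homomorphism with kernel $K$. So $W=C/K$ is abelian. We have
$$f_{[w,b]}(v)=f_w\bigl(v(b^{-1}-1)\bigr).$$
As $b^{-1}-1$ is surjective on $Ve$, the endomorphism $\theta:w\mapsto[w,b]$ of $W$ is injective. The same holds for the definable groups $W_i$ obtained on replacing $P$ by any $G_i\le G_j$ which normalizes $\hat E$. The powers of $b^{-1}-1$ lie in $\Lambda$, so the images of $W_i$ under the powers of $\theta$ are uniformly definable. By Fact \ref{sop} they stabilize. Hence $\theta$ is surjective on each $W_i$, and by compactness on $W$. The conjugates of $b$ commute modulo $C$, so Lemma \ref{frattini}, applied in $P/K$, gives $C=K$. Since $E\le C$, we get $E'\le M$.

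By $(**)$ the group $E$ can be centralized over $M$. So $b-1$ is nilpotent on $U_{M_2}$ for some $M_2\in\X$ containing $M$, and $(b-1)^n$ is zero on $U_M$ by Claim 1. This holds for every $b\in B$. Taking a smaller $G_j$, we may therefore assume that $(b-1)^n$ is zero on $V$ for all $b\in B$. Let $\ell$ bound the number of terms of a chain of subgroups $Vr$ with $r\in\Lambda$. Given $b_1,\dots,b_\ell\in B$, two consecutive terms of the descending chain $V(b_1-1)\cdots(b_k-1)$, $0\le k\le\ell$, coincide. They are then zero, as each $b_k-1$ is nilpotent. Thus $[A,{}_\ell B]\le A_M$.

Finally, suppose $[A,{}_{k+1}B]\le A_M$ with $k\ge1$, and put $D=[A,{}_kB]$. Then $[D,B,A]\le M$ and $[A,D,B]=1$, so $D'\le[B,A,D]\le M$ by the three subgroups lemma. By $(**)$ we may enlarge $M$ so that $D\le A_M$. Repeating this step, we reach $[A,B]\le A_M$. This proves Claim 2.
\smallskip

Let $S$ be an envelope in $P$ of a soluble normal subgroup. Applying Claim 2 to the terms of its series in increasing order, we find $M\in\X$ containing $M_0$ such that $S$ acts trivially on $U_M$. By Claim 1, it follows that $r^n$ is zero on $U_{M_0}$ for every $r$ in the augmentation ideal of $\ZZ R(P)$. A nil ring of bounded index is locally nilpotent \cite{Le}, so $R(P)$ is locally nilpotent modulo $C_P(U_{M_0})$. If $C_P(U_{M_0})$ were soluble, then Fact \ref{pw}(3), applied modulo an envelope of it, would make $R(P)$ soluble. So $C_P(U_{M_0})$ is dense by Lemma \ref{basic}(3), and $P$ fixes every element of $U_{M_0}$. That is, $[A,P,P]\le M_0$, whence $[A,P]\le M_0$.
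\end{proof}

\begin{corollary}\label{noncentral}
A critical group has a non-central relatively definable normal subgroup with finite derived group.
\end{corollary}
\begin{proof}
Otherwise $\X=\{1\}$ satisfies $(*)$ for every $N$, and the radical is central.
\end{proof}

For a tuple $\bar g=(g_1,\dots,g_6)$ in a group put
$$\Phi_{\bar g}(y_1,\dots,y_6)=(g_1\cdots g_6)^{-1}g_1^{y_1}\cdots g_6^{y_6}=\prod_{j=1}^6[g_j,y_j]^{g_{j+1}\cdots g_6}.$$
A tuple $\bar g$ in a critical group is \emph{triply dense} if $\langle g_1,g_2\rangle$, $\langle g_3,g_4\rangle$ and $\langle g_5,g_6\rangle$ are all dense. Below, $X^6$ and $X^2$ denote Cartesian powers.

\begin{lemma}\label{finite}
Let $\bar g$ be triply dense in a critical group $P$, and let $A$ be a relatively definable normal subgroup with $A'$ finite. Then $[A,P]$ is a small directed intersection of relatively definable normal subgroups of $P$ contained in $A$, and $\Phi_{\bar g}([A,P]^6)=[A,P]$.
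\end{lemma}
\begin{proof}
Write $\Phi=\Phi_{\bar g}$. The group $A'$ is central in $P$. After shrinking, $A$ is the intersection of the groups $A_i=\hat A\cap G_i$, where $\hat A$ is definable and normal in $G$, and $\hat A'=A'\le Z(G)$.

Let $H=\langle g,h\rangle$ be dense, and let $D\le\hat A$ be definable and $P$-invariant. Modulo the finite group $A'$, every element of $[D,H]$ has the form $[x,g][y,h]$ with $x,y\in D$. So $[D,H]$ is definable. By density $P$ normalizes it and centralizes $D/[D,H]$, that is,
\begin{equation}\label{dense}
[D,H]=[D,P].
\end{equation}
In particular all the groups $[A_i,{}_kP]$ are definable. The dense subgroup $P'$ centralizes $A_i/[A_i,{}_2P]A'$, hence so does $P$. Thus $[A_i,{}_kP]A'$ is independent of $k\ge1$, and for $m=|A'|$ the group $D_i=[A_i,{}_mP]$ satisfies $[D_i,P]=D_i$.

Fix $D=D_i$. We show that $\Phi(D^6)=D$. Write $\Phi=\Phi_1\Phi_2\Phi_3$, where $\Phi_k$ is the product of the factors with $j=2k-1$ and $j=2k$. By \eqref{dense}, each $\Phi_k$ induces a surjective homomorphism $D^2\to D/D'$. Let $Z$ be the intersection of the sets $D'\cap\Phi(E^6)$, where $E$ ranges over the subgroups of finite index in $D$. Conjugacy classes in $D$ are finite. So for each $\bar a\in D^6$ we have $\Phi(\bar a\bar b)=\Phi(\bar a)\Phi(\bar b)$ whenever the entries of $\bar b$ lie in a suitable subgroup of finite index. It follows that $\Phi(E^6)Z=\Phi(E^6)$ for every $E$ of finite index. In particular $Z$ is a subgroup, and it suffices to prove $Z=D'$.

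As $D'$ is finite, we can choose $E$ with $D'\cap\Phi(E^6)=Z$. The images of the three sets $\Phi_k(E^2)$ in $D/D'$ contain a common subgroup $V$ of finite index. For $v\in V$ choose a preimage $\sigma_k(v)\in\Phi_k(E^2)$, with $\sigma_k(1)=1$. Then
$$\sigma_1(u)\sigma_2(v)\sigma_3(w)\in Z\quad\text{whenever }uvw=1.$$
Taking $u=1$ or $v=1$ gives $\sigma_1(v)\equiv\sigma_3(v^{-1})^{-1}\equiv\sigma_2(v)$ modulo $Z$, and therefore $\sigma_1(u)\sigma_1(v)\equiv\sigma_1(uv)$. So $D/Z$ has an abelian subgroup of finite index. Since its conjugacy classes are finite, its centre has finite index. By Lemma \ref{basic}(2), $P$ acts trivially on the finite quotient by this centre. As $D=[D,P]$, the group $D/Z$ is abelian, and $Z=D'$.

Now put $D_\infty=\bigcap_iD_i\le A$. By compactness $\Phi(D_\infty^6)=D_\infty$, so $D_\infty\le[A,P]$. Conversely $[A,{}_mP]\le D_i\cap P$, so $[A,P]\le D_i$ for all $i$ by Lemma \ref{basic}(4).
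\end{proof}

\begin{theorem}\label{width}
Let $\bar g$ be triply dense in a critical group $P$, and let $N$ be a relatively definable soluble normal subgroup. Then $\Phi_{\bar g}([N,P]^6)=[N,P]$.
\end{theorem}
\begin{proof}
Let $N_0$ be a type-definable subgroup with $[N,P]\le N_0\le N$, and put $X=\Phi_{\bar g}(N_0^6)$. This is a type-definable subset of $[N,P]$ containing $1$, and we show that it equals $[N,P]$. That suffices: the case $N_0=N$ shows that $[N,P]$ is type-definable, and we may then take $N_0=[N,P]$.

Fix $x\in N\setminus X$. Let $\X$ be the set of relatively definable normal subgroups $M\le N$ of $P$ with $x\notin XM$, and consider $M$ and $A$ as in $(*)$. For $\bar y\in N_0^6$ the tuple $(g_j^{y_j})_j$ is triply dense by Lemma \ref{basic}(6), and so is its image in $P/M$. By Lemma \ref{finite}, every element of $g_1^{y_1}\cdots g_6^{y_6}[A,P]$ is congruent modulo $M$ to $g_1^{y_1a_1}\cdots g_6^{y_6a_6}$ for some $a_j\in[A,P]\le N_0$. Hence $XM[A,P]=XM$, and this set omits $x$. By the same lemma, $M[A,P]$ is a small directed intersection of relatively definable normal subgroups contained in $N$. By compactness one of them belongs to $\X$.

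So $(*)$ holds, and by Proposition \ref{central} some $M\in\X$ contains $[N,P]$. As $x\notin M$, we conclude that $x\notin[N,P]$.
\end{proof}

\section{Laws in critical groups}\label{seclaw}
To apply Theorem \ref{width} we need dense subgroups with two generators. They will come from the fact that the radical of a critical group satisfies no law.

\begin{lemma}\label{indep}
Let $P$ be critical and centreless, and let $R_0\le R(P)$ be a non-trivial normal subgroup of $P$. There are an abelian normal subgroup $A\le R_0$ of $P$ and a relatively definable soluble normal subgroup $S\ge A$ such that no non-empty sum $\sum_j\pm u_j\in\ZZ P$, with the $u_j\in P$ pairwise distinct modulo $S$, annihilates $A$.
\end{lemma}
\begin{proof}
Among the non-trivial abelian normal subgroups $A\le R_0$ of $P$, choose one with $M=\C_P(A)$ maximal. By Lemma \ref{basic}(2), $A$ is infinite and $\Z(P)=1$, so $M\ne P$ by symmetry. By Corollary \ref{noncentral} there is a relatively definable normal subgroup $B\ge M$ such that $B/M$ is not central in $P/M$, and $B_0=B'M$ is a finite extension of $M$. Let $S/B_0$ be the almost centralizer of $B/B_0$ in $P/B_0$. If $S=P$, then symmetry and Lemma \ref{basic}(2),(4) give $[B,P]\le B_0$ and then $[B,P]\le M$, which is false. So $S$ is soluble, and $A\le M\le S$.

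Let $E$ be the quotient of $\ZZ P$ by the two-sided ideal of those $r$ for which $Ar$ is finite, and let $E_B$ be the subring generated by the image of $B$. The group $M$ maps to $1$, so every element of $E_B$ commutes with a subgroup of finite index in $B$. For $r\in E_B$ the group $Ar$ is defined up to commensurability, and
$$F(r)=\{c\in B:rc=r\}=\C_B(Ar)$$
is relatively definable and contains $M$. Choose $r\ne0$ in $E_B$ with $F=F(r)$ maximal. Then $F(r_1)=F$ for every non-zero $r_1\in E_Br$.

Since $F^\circ\ale\C_P(Ar)$, symmetry shows that $A_1=\C_A(F^\circ)$ almost contains the infinite group $Ar$. So $A_1$ is a non-trivial normal subgroup of $P$. By symmetry again and the maximality of $M$,
$$F^\circ\ale\C_P(A_1)=M.$$
For $v\in P\setminus S$ the group $Y_v=[B,v]B_0$ is infinite modulo $B_0$. Hence it is not almost contained in $F^\circ$, and therefore not in all conjugates of $F$.

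Suppose now that $\sum_j\pm u_j$ annihilates $A$, with the $u_j$ pairwise distinct modulo $S$. Every $P$-conjugate of this sum has the same properties. By Lemma \ref{irred} we may thus assume that $Y_v\not\ale F$ for all $v=u_i^{-1}u_j$ with $i\ne j$. Multiplication by $r$ gives a relation $\sum_ju_jr_j=0$ in $E$ with $r_j\in E_Br$ not all zero. Take such a relation with as few non-zero coefficients as possible. There are at least two, say $r_1$ and $r_2$. For $b$ in a subgroup of finite index in $B$, all $b^{u_i}$ commute with all $r_j$, and
$$0=b\sum_ju_jr_j-\sum_ju_jr_jb^{u_1}=\sum_{j\ne1}u_j(b^{u_j}-b^{u_1})r_j.$$
By minimality $r_2b^{u_2}=r_2b^{u_1}$. Put $v=u_1^{-1}u_2$. Then $c^vc^{-1}\in F(r_2)=F$ for all $c$ in a subgroup of finite index in $B$. Hence $Y_v\ale FB_0\ale F$, a contradiction.
\end{proof}

\begin{proposition}\label{nolaw}
Let $P$ be critical, and let $R_0\le R(P)$ be an insoluble normal subgroup of $P$. Then $R_0$ satisfies no non-trivial law.
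\end{proposition}
\begin{proof}
Otherwise $R_0$ satisfies a law $w=1$, where $w$ is a non-empty reduced word in two variables. Let $w_0,\dots,w_\ell$ be its initial segments, from the empty word to $w$. For a relatively definable soluble normal subgroup $S$, let $\nu(S)$ be the maximum, over $\bar x\in R_0^2$, of the number of distinct cosets $w_i(\bar x)S$. This does not increase when $S$ grows. Divide by a subgroup at which $\nu$ is minimal, and then by the centre. We may thus assume that $\nu$ is constant and $P$ is centreless.

Take $A$ and $S$ from Lemma \ref{indep}, and a pair $\bar x$ attaining $\nu(S)$. For $\bar a\in A^2$ the elements $w_i(\bar x\bar a)$ take at most $\nu(1)=\nu(S)$ values, and they meet $\nu(S)$ cosets of $S$. So two of them are equal as soon as they are congruent modulo $S$. Let $w'=y_1\cdots y_m$ be a shortest non-empty subword of $w$ with $w'(\bar x)\in S$. Then $w'(\bar x\bar a)=1$ for all $\bar a\in A^2$.

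For $0\le p\le m$ let $s_p$ be the value of $y_{p+1}\cdots y_m$ at $\bar x$. Apart from $s_0=s_m$, these elements are pairwise distinct modulo $S$. Let $z$ be a variable occurring in $w'$. Multiplying the value of $z$ on the right by an arbitrary element of $A$, we see that
$$\sum_{y_p=z}s_p-\sum_{y_p=z^{-1}}s_{p-1}$$
annihilates $A$. No index occurs twice in this sum, because $w'$ is reduced. The indices $0$ and $m$ do not both occur, for then $y_1=y_m^{-1}$, and $y_2\cdots y_{m-1}$ would contradict the minimality of $w'$. This contradicts Lemma \ref{indep}.
\end{proof}

\section{Solubility in definable groups in a simple theory}\label{secmain}
In the next three statements the ambient model need not be saturated.

\begin{theorem}\label{main}
Let $G$ be a group definable in a simple theory, and let $L$ be a normal subgroup of $G$, not necessarily definable. If $L$ has soluble subgroups of arbitrarily large derived length, then $L$ has two elements whose normal closure in $L$ is non-trivial and perfect.
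\end{theorem}
\begin{proof}
The conclusion is an infinite disjunction of existential sentences about $L$. So we may add a predicate for $L$ and pass to a sufficiently saturated elementary extension. Let $P=\bigcap_iG_i$ be given by Proposition \ref{exist}, and let $R_0$ be the derived group of $R(P)\cap L$. It is insoluble and normal in $P$. Fix a small set of parameters over which $G$ and all $G_i$ are defined. Let $\Sigma(x,y)$ be the partial type over these parameters, in the expanded language, consisting of
\begin{itemize}
\item all formulas which hold for every pair from $R_0$;
\item the formulas $w(x,y)\ne1$, for every non-trivial $w$ in the free group $F_2$.
\end{itemize}
Finitely many non-trivial normal subgroups of $F_2$ intersect non-trivially. So by Proposition \ref{nolaw} every finite part of $\Sigma$ is realized in $R_0$. The realizations of $\Sigma$ lie in $(P\cap L)^2$.

We claim that every realization $(g,h)$ of $\Sigma$ generates a dense subgroup of $P$. Suppose that $g,h\in K_c$, where $K_c$ is a subgroup of $G$ defined with parameter $c$ and not containing $P$. Then $K_c\cap P$ is not large, so for some $n$ the type \eqref{type} is not realized in $K_c\cap P\cap L$. By compactness $c$ satisfies a formula $\psi$ of the expanded language such that, whenever $\psi(c')$ holds, $K_{c'}$ is a subgroup with the same property. A pair from $R_0\cap K_{c'}$ then generates a soluble group, necessarily of derived length at most $n$. Hence for $1\ne w\in F_2^{(n)}$ the formula
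$$\exists c'\,\bigl(\psi(c')\wedge x,y\in K_{c'}\bigr)\to w(x,y)=1$$
belongs to $\Sigma$. It fails for $(g,h)$, and the claim follows.

For a pair $p=(g,h)\in G^2$ put $g'=[g,h]$ and $h'=[g,h^2]$. Let $\Phi_p$ be the map $\Phi_{\bar g}$ for $\bar g=(g',h',g',h',g',h')$, and define
$$Y(p)=\Phi_p(G^6)\quad\text{and}\quad X(p)=\Phi_p(Y(p)^6).$$
These sets are uniformly definable in the original language. If $p\in L^2$, then $Y(p)\subseteq L$. So, writing $L_p$ for the normal closure of $g$ and $h$ in $L$, we have
\begin{equation}\label{derived}
X(p)\subseteq[L_p,L_p].
\end{equation}

Suppose $p$ realizes $\Sigma$. Then so does $(g',h')$, since $g'$ and $h'$ are non-commuting words in the free generators $g$ and $h$. Thus $\bar g$ is triply dense. For every relatively definable soluble normal subgroup $N$ of $P$, Theorem \ref{width} gives first $[N,P]\subseteq Y(p)$ and then $[N,P]\subseteq X(p)$. Every element of $R_0$ lies in such a group $[N,P]$, so $R_0\subseteq X(p)$.

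Since $\Sigma$ is finitely satisfiable in $R_0$, we can now choose inductively realizations $p_0,p_1,\dots$ of $\Sigma$ with $p_j\in X(p_i)^2$ for all $i<j$. Consider the formula
$$\varphi(p,q):\qquad p\in X(p_0)^2\ \wedge\ p\ne(1,1)\ \wedge\ q\in X(p)^2$$
of the original language. It holds for $(p_i,p_j)$ whenever $0<i<j$. By Fact \ref{sop} there are pairs $p,q,r$ with $\varphi(p,q)$, $\varphi(q,r)$ and $\varphi(r,p)$. They lie in $L^2$, and \eqref{derived} yields
$$1\ne L_p\le L_r\le L_q\le[L_p,L_p].$$
So $L_p$ is non-trivial and perfect.
\end{proof}

\begin{theorem}\label{radical}
Let $G$ be a group definable in a simple theory, for instance a stable group. Then every locally soluble normal subgroup of $G$ is soluble. In particular $R(G)$ is soluble, and it is definable without parameters in the language of groups.
\end{theorem}
\begin{proof}
Let $L$ be normal and locally soluble. If the normal closure in $L$ of a finite set is perfect, then so is its normal closure in some finitely generated subgroup of $L$, and it is therefore trivial. By Theorem \ref{main} the finitely generated subgroups of $L$ have bounded derived length, so $L$ is soluble. This applies to $R(G)$. If $n$ is its derived length, then $R(G)$ is defined by $\forall\bar y\ \delta_n(x^{y_1},\dots,x^{y_{2^n}})=1$, as in \cite{OH}.
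\end{proof}

\begin{corollary}\label{uniform}
In a definable family of groups in a simple theory the radicals have bounded derived length. Hence they are uniformly definable, and solubility is a definable condition on the parameter. Moreover, a group with simple theory which is elementarily equivalent to an ultraproduct of soluble groups is soluble.
\end{corollary}
\begin{proof}
A group has a soluble normal subgroup of derived length greater than $n$ if and only if it contains a tuple $\bar x$ with $\delta_n(\bar x)\ne1$ such that $\delta_{n+1}$ vanishes on all tuples of conjugates of entries of $\bar x$. This is a first-order sentence $\sigma_n$. By Theorem \ref{radical} no group definable in a simple theory satisfies all $\sigma_n$, and the bound follows by compactness. For the last assertion, note that the implication $\neg\sigma_n\to\forall\bar x\ \delta_n(\bar x)=1$ holds in every soluble group.
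\end{proof}

\begin{remark}\label{sharp}
In Theorem \ref{radical} simplicity cannot be replaced by a chain condition on the centralizers of $G$. In a free soluble group the centralizer of every non-trivial element is abelian \cite{Ma}. A non-principal ultraproduct of the free soluble groups of rank two and derived length $n$, for $n<\omega$, inherits this property and satisfies all $\sigma_n$. Nor can simplicity be replaced by NIP, by an example of Macpherson and Tent \cite{MT12}.
\end{remark}

\begin{remark}
Definability of $G$ is needed to make $\varphi$ a formula, and we do not know whether the radical of every type-definable group in a simple theory is soluble. However, Propositions \ref{exist} and \ref{nolaw}, with $L=G$, show that the soluble subgroups of a $\wedge$-definable group satisfying a non-trivial law have bounded derived length. By saturation a locally soluble $\wedge$-definable group satisfies a non-trivial law, so it is soluble.
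\end{remark}

\end{document}
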